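\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{On the monostatic inverse scattering problem in three-dimensional anisotropic media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The identification of a three-dimensional acoustic medium from echoes recorded at the location of the source is considered. Both the density, which may be anisotropic, and the compressibility are unknown. It is shown that uniqueness fails in general, even modulo changes of variables. For a generic density, however, the imaginary part of the echo, known on any open set outside the scatterer and on any band of frequencies, determines the response for all pairs of source and receiver. The competing medium may be any bounded measurable one, and no smallness or non-trapping condition is imposed. Consequently, generic smooth isotropic media are determined uniquely, and generic smooth anisotropic media are determined up to a change of variables. The proof combines an expansion at zero frequency with a rigidity theorem for quadratic relations between harmonic functions.
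\end{abstract}

\section{Introduction}\label{S:Intro}

We consider the problem of identifying a medium from monostatic measurements, that is, from waves recorded at the point where they were emitted. Data of this kind are collected in radar \cite{CheneyBorden} and in zero-offset seismic surveys \cite{BCS}. The imaginary part of the echo is of interest by itself. It gives the total power radiated by the source, known in optics as the local density of states \cite{NovotnyHecht}. It also gives the power spectrum of diffuse noise at a single station \cite{SanchezSesma}.

When sources and receivers move independently, uniqueness for smooth media is well understood \cite{SU87,NSU,Nachman,BK,KKL}. Much less is known when they coincide. Even for a potential probed from a sphere, Rakesh and Uhlmann \cite{RUpoint} describe uniqueness as a long-standing open question. The results available for backscattering by a medium rely on at least one of the following restrictions:
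\begin{itemize}
\item[1.] The media are weak, or close to one another \cite{EskinRalston,SU97}.
\item[2.] Their difference has a sign, has controlled angular derivatives, or is a polynomial of low degree \cite{RUpoint,Stefanov90,RUangular,Blasten,GuoLiu}.
\item[3.] The leading part of the spatial operator is the Laplacian, and one scalar coefficient is sought. This includes the generic results of \cite{EskinRalston,Stefanov92} and the global result of \cite{Lavrentiev}.
\end{itemize}
None of these applies to a strong scatterer with unknown anisotropic density.

We model such a scatterer by a positive definite matrix $a(x)$, the inverse of the density, and a positive function $b(x)$, the compressibility. They equal $I$ and $1$ outside a bounded set $\Omega\subset\R^3$. A source of frequency $k>0$ at an exterior point $y$ produces the field $G$ given by
\begin{align}
&\nabla\cdot a(x)\nabla G(x,y,k)+k^2b(x)G(x,y,k)=-\delta(x-y)\quad\text{in }\R^3,\label{E:PDE}\\
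&\partial_rG-ikG=o(1/r)\quad\text{as }r=|x|\to\infty.\label{E:Somm}
\end{align}
We write $G=\Phi_k(x-y)+G^s(x,y,k)$, where $\Phi_k(x)=e^{ik|x|}/(4\pi|x|)$. The \emph{echo} is $G^s(x,x,k)$. We shall only use the radiated power relative to free space,
\begin{equation}\label{E:rho}
\rho(x,k)=1+\frac{4\pi}{k}\operatorname{Im}G^s(x,x,k).
\end{equation}

The question is whether such data determine $G^s(x,y,k)$ for $x\neq y$, and with it the medium. This paper has two aims:
\begin{itemize}
\item[1.] To show that the answer is negative in general. There are inequivalent smooth media with the same echo at all exterior points and all frequencies (Theorem \ref{T:Mirror}).
\item[2.] To show that it is affirmative for generic $a$ and arbitrary $b$. The function $\rho$ on any open set and any frequency band then determines $G^s$ among \emph{all} bounded measurable media (Theorem \ref{T:Main}). It determines smooth coefficients up to the unavoidable change of variables (Theorem \ref{T:Coeff}). The generic coefficients form a dense $G_\delta$ set, both among scalar and among matrix coefficients (Theorem \ref{T:Generic}).
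\end{itemize}

The closest earlier work also uses data on an open set. For $a=I$, the low-frequency argument of Lavrent'ev \cite{Lavrentiev} extracts from the echo a Riesz potential of $b-1$, which determines $b$. Recently, Liu \cite{Liu} showed that echoes on an open subset of a planar sound-soft cavity determine the cavity, because their analytic continuation blows up at the wall. Neither mechanism is available here. A smooth medium produces no blow-up. Moreover, the linearization at $a=I$, $b=1$ annihilates every divergence-free and trace-free perturbation of $a$, at all frequencies. Uniqueness must therefore come from multiple scattering.

In Section \ref{S:Direct} we continue the data analytically in $k$, using the analytic Fredholm theorem as Acosta, Chow, Taylor and Villamizar \cite{ACTV} did for the inverse source problem. We carry the continuation to $k=0$. There, each Taylor coefficient of $\rho$ is a \emph{finite} sum of products of fields. After discussing non-uniqueness in Section \ref{S:Inverse}, we prove in Section \ref{S:Algebra} that the factors can be recovered from such a sum when the static fields are generic. The corresponding rigidity of sums of squared moduli of holomorphic functions is due to Calabi \cite{Calabi}. For harmonic functions it is false in general; see for instance \cite{dCW}. We obtain it by differentiating the relation with respect to the generic data, in the spirit of Connelly's proof of generic global rigidity for frameworks \cite{Connelly}, and then restricting to complex null lines. Uniqueness follows by induction in Section \ref{S:Unique}, and the existence of generic media is proved in Section \ref{S:Generic}.

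Two limitations should be kept in mind. We do not know whether genericity is needed for isotropic media. Also, our measurement set may be open, or even a suitable smooth arc, but it may not be a sphere. Thus the particular question posed in \cite{RUpoint} is not answered here.

\section{The direct scattering problem}\label{S:Direct}

This section describes the dependence of the fields on the frequency. Let $\Omega\subset\R^3$ be a nonempty bounded open set whose exterior $\Omega^+=\R^3\setminus\overline\Omega$ is connected. We place the origin in $\Omega^+$. A \emph{medium} is a pair $(a,b)$, where $a$ is a real symmetric matrix field and $b$ is a real function. Both are measurable, bounded and uniformly positive, and $a=I$, $b=1$ outside $\Omega$.

\begin{problem}[Direct Problem]\label{P:Direct}
Given $k>0$ and a solution $u^i$ of $\Delta u^i+k^2u^i=0$ near $\overline\Omega$, find $u^s\in H^1_{\rm loc}(\R^3)$ satisfying the radiation condition \eqref{E:Somm} and
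\[
\nabla\cdot a\nabla u^s+k^2bu^s=-\nabla\cdot(a-I)\nabla u^i-k^2(b-1)u^i .
\]
\end{problem}

Let $X=L^2(\Omega;\C^3)\times L^2(\Omega)$. Its elements $F=(F',F_0)$ are extended by zero outside $\Omega$. We use the \emph{bilinear} pairing $\la E,F\ra=\int_\Omega(E'\cdot F'+E_0F_0)$, and symmetry of operators refers to this pairing. For $k\in\C$ define
\begin{align*}
Jv&=(\nabla v,v)|_\Omega, & V_kF&=\Phi_k*(F_0-\nabla\cdot F'),\\
A_k&=JV_k, & m_kF&=\big((a-I)F',\,-k^2(b-1)F_0\big).
\end{align*}
The operators $A_k$ and $m_k$ are bounded and symmetric on $X$. For $x\in\Omega^+$ we have
\[
(V_kF)(x)=\la\varphi_{k,x},F\ra,\qquad\text{where }\varphi_{k,x}=J\Phi_k(x-\cdot).
\]
As usual, Problem \ref{P:Direct} is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{E:LS}
(I+A_km_k)F=Ju^i,\qquad u^s=-V_km_kF,
\end{equation}
in which $F=J(u^i+u^s)$. We call $k\in\C$ \emph{regular} if $I+A_km_k$ is invertible. In that case we set
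\[
T_k=m_k(I+A_km_k)^{-1}=(I+m_kA_k)^{-1}m_k .
\]
This operator is symmetric, and $u^s=-V_kT_kJu^i$.

\begin{theorem}[Analyticity]\label{T:Analytic}
The frequency $k=0$ is regular, the non-regular frequencies have no accumulation point in $\C$, and $T_k$ is meromorphic in $\C$.
\end{theorem}

\begin{proof}
The function $w=V_0m_0F$ is the unique element of the homogeneous space $\dot H^1(\R^3)$ such that $\int\nabla w\cdot\nabla\phi=\int(a-I)F'\cdot\nabla\phi$ for all $\phi\in\dot H^1(\R^3)$. Hence $(I+A_0m_0)F=E$ holds exactly when $F=E-Jw$ and
\[
\int_{\R^3}a\nabla w\cdot\nabla\phi=\int_\Omega(a-I)E'\cdot\nabla\phi\qquad\text{for all }\phi\in\dot H^1(\R^3).
\]
By the Lax--Milgram theorem, $k=0$ is regular.

Next, $\Phi_k-\Phi_0$ is an entire function of $k$ with values in $H^2_{\rm loc}(\R^3)$. Thus $A_k-A_0$ is an entire family of Hilbert--Schmidt operators. The operator $A_0(m_k-m_0)$ is also compact, since it involves only $F_0$ and convolution with $\Phi_0$ maps $L^2(\Omega)$ into $H^2_{\rm loc}$. So $A_km_k-A_0m_0$ is entire and compact, and the analytic Fredholm theorem \cite{ColtonKress} gives the result.
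\end{proof}

In particular, the response
\begin{equation}\label{E:Gs}
G^s(x,y,k)=-\la\varphi_{k,x},T_k\varphi_{k,y}\ra,\qquad x,y\in\Omega^+,
\end{equation}
is real-analytic in $(x,y)$, meromorphic in $k$, and holomorphic near $k=0$. The same is true of
\begin{equation}\label{E:N}
N(x,y,k)=\frac{\sin k|x-y|}{k|x-y|}+\frac{2\pi}{ik}\big(G^s(x,y,k)-G^s(x,y,-k)\big),
\end{equation}
which is even in $k$. For real $k$, changing the sign of $k$ conjugates $G^s$. Therefore $\rho(x,k)=N(x,x,k)$, and we use this equality to define $\rho$ for complex $k$.

We now expand $N$ in partial waves. Let $\{Y_\alpha\}$ be a basis of real spherical harmonics, orthonormal for the uniform probability measure on the sphere. We write $|\alpha|$ for the degree of $Y_\alpha$ and take $Y_0=1$. Applying the Gram--Schmidt process to polynomials with rational coefficients, we arrange that the polynomials $|x|^{|\alpha|}Y_\alpha(x/|x|)$ have algebraic coefficients. With $j_\ell$ denoting the spherical Bessel function, put
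\[
p_\alpha(x,k)=k^{-|\alpha|}j_{|\alpha|}(k|x|)\,Y_\alpha(x/|x|).
\]
These solutions of the Helmholtz equation are entire and even in $k$. The functions $P_\alpha=p_\alpha(\cdot,0)$ form a homogeneous basis of the harmonic polynomials. They have algebraic coefficients, and $P_0=1$. The associated total fields and \emph{static fields} are
\begin{equation}\label{E:fields}
u_\alpha(\cdot,k)=p_\alpha(\cdot,k)-V_kT_kJp_\alpha(\cdot,k),\qquad w_\alpha=u_\alpha(\cdot,0).
\end{equation}
The static fields are real, depend only on $a$, and are harmonic in $\Omega^+$. Since $m_0JP_0=0$, we have $w_0=1$. Also,
\begin{equation}\label{E:growth}
w_\alpha(x)=P_\alpha(x)+O(1/|x|)\quad\text{as }|x|\to\infty.
\end{equation}
Hence no nontrivial linear combination of the $w_\alpha$ tends to zero at infinity.

The following two lemmas contain all that we need about low frequencies.

\begin{lemma}\label{L:Factor}
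For $x,y\in\Omega^+$ and $k$ near $0$,
\begin{equation}\label{E:Factor}
N(x,y,k)=\sum_\alpha k^{2|\alpha|}\,u_\alpha(x,k)\,u_\alpha(y,-k),
\end{equation}
and the series converges uniformly in $k$.
\end{lemma}

\begin{lemma}\label{L:Decay}
Let $F_k\in X$ be holomorphic near $k=0$, and write $V_kF_k=\sum_jk^jv_j$ in $\Omega^+$. If $v_j=0$ in $\Omega^+$ for all $j<n$, then $v_n$ is harmonic in $\Omega^+$ and tends to zero at infinity.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{L:Factor}]
This is a form of Stone's formula. Let the superscripts $\pm$ indicate evaluation at $\pm k$, and put $\epsilon=ik/2\pi$. The addition theorem gives
\[
\Phi_k(x-y)-\Phi_{-k}(x-y)=\epsilon\,\frac{\sin k|x-y|}{k|x-y|}=\epsilon\sum_\alpha k^{2|\alpha|}p_\alpha(x)p_\alpha(y).
\]
The series converges absolutely and locally uniformly in $(x,y,k)$, together with its derivatives. It follows that
\[
\varphi_y^+-\varphi_y^-=\epsilon\sum_\alpha k^{2|\alpha|}p_\alpha(y)Jp_\alpha,\qquad
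A^+-A^-=\epsilon\sum_\alpha k^{2|\alpha|}\la Jp_\alpha,\cdot\,\ra Jp_\alpha .
\]
Because $m_k$ is even, $T^+-T^-=-T^+(A^+-A^-)T^-$. By \eqref{E:Gs},
\begin{multline*}
G^s(x,y,k)-G^s(x,y,-k)=-\la\varphi_x^+,T^+(\varphi_y^+-\varphi_y^-)\ra\\
+\la\varphi_x^+,T^+(A^+-A^-)T^-\varphi_y^-\ra-\la\varphi_x^+-\varphi_x^-,T^-\varphi_y^-\ra .
\end{multline*}
Set $s_\alpha^\pm(x)=\la\varphi_x^\pm,T^\pm Jp_\alpha\ra$. By the symmetry of $T^-$, the right-hand side equals
\[
\epsilon\sum_\alpha k^{2|\alpha|}\big[-s_\alpha^+(x)p_\alpha(y)+s_\alpha^+(x)s_\alpha^-(y)-p_\alpha(x)s_\alpha^-(y)\big].
\]
Since $u_\alpha(\cdot,\pm k)=p_\alpha-s_\alpha^\pm$, substitution into \eqref{E:N} gives \eqref{E:Factor}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L:Decay}]
The function $v=V_kF_k$ solves the Helmholtz equation in $\Omega^+$. Comparing coefficients of $k^n$ gives $\Delta v_n=0$. Let $B$ be an open ball containing $\overline\Omega$. For small $k>0$ the field $v$ is radiating, so
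\[
v(x)=\int_{\partial B}\big(v(y)\,\partial_{\nu(y)}\Phi_k(x-y)-\partial_\nu v(y)\,\Phi_k(x-y)\big)\,ds(y),\qquad x\notin\overline B .
\]
The coefficient of $k^n$ in this identity is the same formula with $v_n$ and $\Phi_0$ in place of $v$ and $\Phi_k$. Hence $v_n=O(1/|x|)$.
\end{proof}

\section{The monostatic inverse problem}\label{S:Inverse}

Here we formulate the inverse problem, show that it can have inequivalent solutions, and define generic media. Call $\Sigma\subset\Omega^+$ a \emph{set of uniqueness} if the only real-analytic function on $\Omega^+$ that vanishes on $\Sigma$ is zero. Every nonempty open set qualifies. So does any translate in $\Omega^+$ of the smooth arc $(t,e^{-1/t^2},e^{-1/t^4})$, $0\le t\le t_0$. Indeed, one monomial of a nonzero convergent power series dominates the sum of the others along this arc as $t\to0$.

\begin{problem}[Monostatic Inverse Problem]\label{P:Inverse}
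Let $\Sigma$ be a set of uniqueness, and let $\mathcal K\subset(0,\infty)$ be a set of regular frequencies with a finite accumulation point. Given $\rho$ on $\Sigma\times\mathcal K$, find $G^s$ on $\Omega^+\times\Omega^+$ and the medium $(a,b)$.
\end{problem}

For anisotropic media there is a familiar ambiguity. Let $B$ be an open ball containing $\overline\Omega$. Two media $(a,b)$ and $(\tilde a,\tilde b)$ are called \emph{equivalent} if some diffeomorphism $\Psi$ of $\overline B$, equal to the identity on $\partial B$, satisfies
\begin{equation}\label{E:Gauge}
\tilde a\circ\Psi=\frac{D\Psi\,a\,D\Psi^T}{|\det D\Psi|},\qquad \tilde b\circ\Psi=\frac{b}{|\det D\Psi|}.
\end{equation}
Equivalent media have the same $G^s$ outside $B$, and hence in $\Omega^+$. Monostatic data suffer from a further ambiguity.

\begin{theorem}[Non-Uniqueness]\label{T:Mirror}
There are two smooth media, arbitrarily close to $(I,1)$, whose echoes agree for all $x\in\Omega^+$ and all $k$, but whose responses $G^s$ differ. In particular, they are not equivalent.
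\end{theorem}

\begin{proof}
In this proof we use coordinates centered in a ball $D\subset\Omega$. Let $0\le\chi\in C_c^\infty(D)$ be radial and not identically zero. Let $\tau=(-z_2,z_1,0)$ and $e=(0,0,1)$. For small real $t$ put
\[
a_t(z)=I+t\chi(z)(\tau\otimes e+e\otimes\tau),\qquad b_t=\det a_t .
\]
The reflection $R$ in any plane containing the $z_3$-axis carries $(a_t,b_t)$ to $(a_{-t},b_{-t})$. Thus $G^s_{-t}(Rx,Ry,k)=G^s_t(x,y,k)$ outside $\overline D$. Every point $x$ lies in such a plane, so the two media have the same echo.

At $k=0$, formula \eqref{E:Gs} gives
\[
\partial_tG^s_t(x,y,0)\big|_{t=0}=-\int\chi\,\big[(\tau\cdot\nabla f)(e\cdot\nabla h)+(e\cdot\nabla f)(\tau\cdot\nabla h)\big]\,dz,
\]
where $f=\Phi_0(x-\cdot)$ and $h=\Phi_0(y-\cdot)$. Suppose this vanished for all large $x$ and $y$. By the multipole expansion, it would then vanish for all harmonic polynomials $f$ and $h$. But for $f=z_1$ and $h=z_2z_3$ it equals $\int\chi z_2^2\,dz>0$. Hence $G^s_t\neq G^s_{-t}$ for all small $t\neq0$.
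\end{proof}

The linearized problem is still more degenerate. A perturbation $\eta$ of $a=I$ changes the echo at $x$, to first order, by $-\int\eta\nabla\Phi_k\cdot\nabla\Phi_k\,dz$, with $\Phi_k$ evaluated at $z-x$. The matrix $\nabla\Phi_k\otimes\nabla\Phi_k$ is the Hessian of a radial function plus a scalar function times $I$. So the integral is zero whenever $\eta\in C_c^\infty(\Omega)$ has vanishing divergence and trace.

Both examples exploit the symmetry of the background. The next definition excludes symmetry in a strong way. Since $0\in\Omega^+$, the static fields have Taylor expansions
\begin{equation}\label{E:c}
w_\alpha(x)=\sum_\beta c_{\alpha\beta}P_\beta(x)\qquad\text{near }x=0 .
\end{equation}

\begin{definition}[Generic Coefficient]\label{D:Generic}
The coefficient $a$ is \emph{generic} if the real numbers $c_{\alpha\beta}$, with $\alpha\neq0$ and $\beta$ arbitrary, are algebraically independent over $\Q$.
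\end{definition}

This condition does not involve $b$, $\Sigma$ or $\mathcal K$. The name is justified in Section \ref{S:Generic}.

\section{An algebraic characterization of the static fields}\label{S:Algebra}

We now show that generic static fields can be recognized from a single quadratic relation. Fix $L\geq1$ and let
\[
W_L=\spn_\C\{w_\alpha:|\alpha|\le L\},\qquad s=\dim W_L=(L+1)^2 .
\]

\begin{theorem}[Rigidity]\label{T:Rigid}
Let $a$ be generic. Suppose that $e_\alpha$, $|\alpha|\le L$, are complex-valued harmonic functions in $\Omega^+$ such that
\begin{equation}\label{E:Quad}
2\sum_{|\alpha|<L}w_\alpha e_\alpha+\sum_{|\alpha|=L}\big(w_\alpha^2-e_\alpha^2\big)=0 .
\end{equation}
Then $e_\alpha\in W_L$ for $1\le|\alpha|\le L$.
\end{theorem}

The proof is given at the end of this section, after some notation and two lemmas. Let $\cH$ be the space of harmonic formal power series in $x_1,x_2,x_3$ with complex coefficients. Harmonic functions in $\Omega^+$ are identified with their Taylor series at $0$. The homogeneous part of degree $m$ of a series $f$ is denoted by $f^{(m)}$. The homogeneous harmonic polynomials of degree $m$ form a space $H_m$ of dimension $2m+1$. Thus the harmonic polynomials of degree less than $n$ form a space of dimension $n^2$.

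For a finite-dimensional space $E\subset\cH$, let $E\cH$ be the span of the products $fh$ with $f\in E$ and $h\in\cH$. Let $d_n(E)$ be the dimension of $E\cH$ modulo terms of degree at least $n$. Clearly
\begin{equation}\label{E:Upper}
d_n(E)\le n^2\dim E .
\end{equation}

A \emph{null line} is a line $\C\xi$ with $0\neq\xi\in\C^3$ and $\xi\cdot\xi=0$. The null lines form a smooth conic $\mathcal C$ in the projective plane, which is a compact connected Riemann surface. The restriction of $f$ to $\C\xi$ is the series $\sum_mt^mf^{(m)}(\xi)$.

\begin{lemma}\label{L:Count}
Suppose that $f_1,\dots,f_r\in\cH$ have linearly independent restrictions to some null line. Then $d_n(\spn\{f_1,\dots,f_r\})\geq rn^2-Cn$ for all $n$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
By hypothesis there are $m_1,\dots,m_r$ such that the homogeneous polynomial $\Theta=\det\big(f_i^{(m_l)}\big)_{i,l}$ is not divisible by $\xi\cdot\xi$. Let $\theta=m_1+\dots+m_r$ be its degree.

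We first bound the kernel of $\Theta(\nabla)$ on $H_j$. The pairing $(q,h)\mapsto q(\nabla)h$ identifies the dual of $H_j$ with the part of degree $j$ of the ring $\C[\xi]/(\xi\cdot\xi)$. For $j\geq\theta$, the transpose of $\Theta(\nabla):H_j\to H_{j-\theta}$ is multiplication by $\Theta$. This is injective, because the ring is an integral domain. So $\Theta(\nabla)$ is onto and its kernel has dimension $2\theta$. For $j<\theta$ we have $\dim H_j<2\theta$. In both cases the kernel has dimension at most $2\theta$.

Let $\mathcal N$ consist of the $r$-tuples $h=(h_i)$ of harmonic polynomials of degree less than $n$ for which $\sum_if_ih_i$ has no terms of degree less than $n$. The dimension to be estimated equals $rn^2-\dim\mathcal N$. Let $h\in\mathcal N$ have no terms of degree less than $j$. Since $f_i$ and $h_i$ are harmonic,
\[
\Delta^m(f_ih_i)=2^m\sum_{l_1,\dots,l_m=1}^3(\partial_{l_1}\cdots\partial_{l_m}f_i)(\partial_{l_1}\cdots\partial_{l_m}h_i).
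\]
For $m\le j$, the part of degree $j-m$ of the right-hand side is $2^mm!\,f_i^{(m)}(\nabla)h_i^{(j)}$. On the left, it comes from the part of degree $j+m$ of $f_ih_i$. Therefore
\[
\sum_if_i^{(m)}(\nabla)h_i^{(j)}=0\qquad\text{whenever }j+m<n,
\]
the case $m>j$ being trivial. If $j<n-\theta$, this holds for $m=m_1,\dots,m_r$. Multiplication by the adjugate matrix then gives $\Theta(\nabla)h_i^{(j)}=0$ for each $i$.

Thus the possible leading parts $h^{(j)}$ form a space of dimension at most $2r\theta$ when $j<n-\theta$. There are at most $\theta$ other values of $j$, and each contributes at most $2rn$. Summing over $j$ gives $\dim\mathcal N\le4r\theta n$.
\end{proof}

\begin{lemma}\label{L:Lines}
If $a$ is generic, then the $w_\alpha$ with $|\alpha|\le L$ have linearly independent restrictions to every null line.
\end{lemma}

\begin{proof}
For a set $M$ of $s-1$ positive integers, let
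\[
\Theta_M(\xi)=\det\big(w_\alpha^{(m)}(\xi)\big)_{1\le|\alpha|\le L,\ m\in M}.
\]
Let $\mathbb F_M\subset\C$ be the algebraic closure of the field generated by the $c_{\alpha\beta}$ with $\alpha\neq0$ and $|\beta|\notin M$. We claim that $\Theta_M(\xi)\neq0$ for every nonzero null vector $\xi\in\mathbb F_M^3$.

The entry $w_\alpha^{(m)}(\xi)=\sum_{|\beta|=m}P_\beta(\xi)c_{\alpha\beta}$ is a linear form in the $c_{\alpha\beta}$ with coefficients in $\mathbb F_M$. It is not the zero form, since the harmonic polynomial $(\bar\xi\cdot x)^m$ does not vanish at $\xi$. Different entries involve disjoint groups of the $c_{\alpha\beta}$, and these numbers are algebraically independent over $\mathbb F_M$. Hence the entries are algebraically independent, and the claim follows.

Now take two disjoint sets $M$ and $M'$. The claim with $\xi=(1,i,0)$ shows that $\Theta_M$ has only finitely many zeros on $\mathcal C$. Each has a representative $\xi$ that is algebraic over the field generated by the coefficients of $\Theta_M$. Such a $\xi$ lies in $\mathbb F_{M'}^3$, so $\Theta_{M'}(\xi)\neq0$. Consequently, if $\sum\gamma_\alpha w_\alpha$ vanishes on a null line, its terms of positive degree force $\gamma_\alpha=0$ for $\alpha\neq0$. Since $w_0=1$, also $\gamma_0=0$.
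\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Rigid}]
Define
\begin{align*}
E&=W_L+\spn\{e_\alpha:1\le|\alpha|\le L\},\\
Z&=\spn\big(\{w_\alpha:|\alpha|<L\}\cup\{e_\alpha:|\alpha|=L\}\big).
\end{align*}
Then $\dim Z\le s$. We must show that $E=W_L$.

First we prove that $E\cH\subset Z\cH$. Choose arbitrary $h_\alpha\in\cH$ for $1\le|\alpha|\le L$. A derivation of the field $\C$ can be given arbitrary values on an algebraically independent set, and it vanishes on algebraic numbers \cite[Chapter VIII, \S5]{Lang}. So there is a derivation $\mathfrak d:\C\to\C$ such that $\mathfrak d c_{\alpha\beta}$ is the coefficient of $P_\beta$ in $h_\alpha$. Let $\mathfrak d$ act on power series coefficient by coefficient. It obeys the product rule, commutes with $\Delta$, and annihilates each $P_\beta$. Hence $\mathfrak dw_\alpha=h_\alpha$ for $1\le|\alpha|\le L$, while $\mathfrak dw_0=0$ and $\mathfrak de_\alpha\in\cH$. Applying $\mathfrak d$ to \eqref{E:Quad} gives
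\[
\sum_{1\le|\alpha|<L}e_\alpha h_\alpha+\sum_{|\alpha|=L}w_\alpha h_\alpha
=\sum_{|\alpha|=L}e_\alpha\,\mathfrak de_\alpha-\sum_{|\alpha|<L}w_\alpha\,\mathfrak de_\alpha\ \in Z\cH .
\]
The $h_\alpha$ are arbitrary, and their coefficients on the left span $E$ together with $Z$. This proves the inclusion. By \eqref{E:Upper},
\[
d_n(E)\le d_n(Z)\le sn^2\qquad\text{for all }n .
\]
Lemma \ref{L:Count} now shows that any $s+1$ elements of $E$ are linearly dependent on every null line.

Let $f\in E$. By Lemma \ref{L:Lines}, for each nonzero null vector $\xi$ there are unique numbers $\gamma_\alpha(\xi)$ such that
\[
f^{(m)}(\xi)=\sum_{|\alpha|\le L}\gamma_\alpha(\xi)\,w_\alpha^{(m)}(\xi)\qquad\text{for all }m\geq0 .
\]
They do not change when $\xi$ is rescaled, so they are functions on $\mathcal C$. Near any point of $\mathcal C$, some $s\times s$ minor of this system is nonzero, again by Lemma \ref{L:Lines}. By Cramer's rule the $\gamma_\alpha$ are holomorphic on $\mathcal C$, and hence constant.

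It follows that $f^{(m)}-\sum\gamma_\alpha w_\alpha^{(m)}$ is a harmonic polynomial vanishing on the null cone. It is therefore divisible by $x\cdot x$, and a harmonic polynomial with this property is zero. Thus $f=\sum\gamma_\alpha w_\alpha$ near $0$, and then throughout the connected set $\Omega^+$.
\end{proof}

\section{Multi-frequency uniqueness}\label{S:Unique}

We can now compare two media order by order in $k$. Quantities belonging to the second medium $(\tilde a,\tilde b)$ carry a tilde. The second medium is never assumed to be generic.

\begin{lemma}\label{L:Induction}
Let $a$ be generic. If $\rho(x,k)=\tilde\rho(x,k)$ for all $x\in\Omega^+$ and all $k$ near $0$, then $u_\alpha=\tilde u_\alpha$ in $\Omega^+$ for all $\alpha$ and all $k$ near $0$.
\end{lemma}

\begin{proof}
It suffices to prove, for every $n\geq1$, that
\begin{equation}\label{E:Hn}
u_\alpha-\tilde u_\alpha=O\big(k^{\,n-2|\alpha|}\big)\quad\text{in }\Omega^+\quad\text{whenever }2|\alpha|<n .
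\end{equation}
For $n=1$ this says that $w_0=\tilde w_0$, which is true.

Assume \eqref{E:Hn} for some $n$. For $2|\alpha|<n$ we then have $w_\alpha=\tilde w_\alpha$, and we let $\delta_\alpha$ be the coefficient of $k^{n-2|\alpha|}$ in $u_\alpha-\tilde u_\alpha$. For $2|\alpha|=n$ we let $\delta_\alpha=w_\alpha-\tilde w_\alpha$. Statement \eqref{E:Hn} for $n+1$ says that all these functions vanish.

Since $u_\alpha-\tilde u_\alpha=V_k(\tilde T_k-T_k)Jp_\alpha$, Lemma \ref{L:Decay} shows that each $\delta_\alpha$ is harmonic in $\Omega^+$ and tends to zero at infinity. By \eqref{E:growth}, $\delta_\alpha$ vanishes as soon as it is a linear combination of the $w_\beta$. By Lemma \ref{L:Factor}, the coefficient of $k^n$ in $N-\tilde N$ is
\begin{multline}\label{E:Dn}
\sum_{2|\alpha|<n}\big[\delta_\alpha(x)w_\alpha(y)+(-1)^nw_\alpha(x)\delta_\alpha(y)\big]\\
+\sum_{2|\alpha|=n}\big[w_\alpha(x)w_\alpha(y)-\tilde w_\alpha(x)\tilde w_\alpha(y)\big].
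\end{multline}

Suppose that $n$ is odd. Then \eqref{E:Dn} vanishes identically, because $N$ and $\tilde N$ are even in $k$. Thus $\sum\delta_\alpha(x)w_\alpha(y)=\sum w_\alpha(x)\delta_\alpha(y)$. Apply in the variable $y$ linear functionals dual to these finitely many independent functions $w_\alpha$. This expresses each $\delta_\alpha$ as a combination of the $w_\beta$, so $\delta_\alpha=0$.

Suppose that $n=2L$ is even. By hypothesis, \eqref{E:Dn} vanishes for $x=y$. This is relation \eqref{E:Quad}, with $e_\alpha=\delta_\alpha$ for $|\alpha|<L$ and $e_\alpha=\tilde w_\alpha$ for $|\alpha|=L$. Theorem \ref{T:Rigid} gives $\delta_\alpha\in W_L$, and hence $\delta_\alpha=0$, for $1\le|\alpha|\le L$. What remains of \eqref{E:Quad} is $2\delta_0=0$. The induction is complete.
\end{proof}

Analytic continuation turns this lemma into a statement about Problem \ref{P:Inverse}.

\begin{theorem}[Uniqueness of the Response]\label{T:Main}
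Let $(a,b)$ be a medium with $a$ generic, and let $(\tilde a,\tilde b)$ be any medium. Let $\Sigma\subset\Omega^+$ be a set of uniqueness. Let $\mathcal K\subset(0,\infty)$ consist of frequencies regular for both media and have a finite accumulation point. If $\rho=\tilde\rho$ on $\Sigma\times\mathcal K$, then
\[
G^s(x,y,k)=\tilde G^s(x,y,k)\qquad\text{for all }x,y\in\Omega^+,
\]
as meromorphic functions of $k\in\C$.
\end{theorem}

\begin{proof}
The function $\rho-\tilde\rho$ is real-analytic in $x$ and meromorphic in $k$, so it vanishes identically. Lemma \ref{L:Induction} gives $\la\varphi_{k,x},(T_k-\tilde T_k)Jp_\alpha\ra=0$ for all $\alpha$, all $x\in\Omega^+$ and all small $k>0$. For large $|y|$, the addition theorem expands $\Phi_k(y-\cdot)$ in the $p_\alpha$, with convergence in $C^1$ on a ball containing $\overline\Omega$. By \eqref{E:Gs}, $G^s=\tilde G^s$ for these $x$, $y$ and $k$. Continuation in $y$ and $k$ finishes the proof.
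\end{proof}

To pass to the coefficients we use two classical results. Both concern Dirichlet-to-Neumann (DtN) maps on a ball $B\subset\R^3$.
\begin{itemize}
\item[(A)] Let $q,\tilde q\in L^\infty(B)$ be real, and suppose that $0$ is not a Dirichlet eigenvalue of $-\Delta+q$ or of $-\Delta+\tilde q$. If the two DtN maps agree, then $q=\tilde q$ \cite{SU87,NSU}.
\item[(B)] Let $g,\tilde g$ be smooth metrics on $\overline B$ that agree near $\partial B$, and let $q,\tilde q$ be smooth and real. Suppose that the DtN maps of $-\Delta_g+q-\lambda$ and $-\Delta_{\tilde g}+\tilde q-\lambda$ agree for all $\lambda$ outside the Dirichlet spectra. Then $g=\Psi^*\tilde g$ and $q=\tilde q\circ\Psi$ for a diffeomorphism $\Psi$ of $\overline B$ that fixes $\partial B$ pointwise \cite{BK,KKL,KKLM}.
\end{itemize}

\begin{theorem}[Uniqueness of the Medium]\label{T:Coeff}
Assume the hypotheses of Theorem \ref{T:Main}.
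\begin{itemize}
\item[(i)] If $a$ and $\tilde a$ are scalar and belong to $C^2(\R^3)$, then $a=\tilde a$ and $b=\tilde b$.
\item[(ii)] If both media are smooth in $\R^3$, then they are equivalent in the sense of \eqref{E:Gauge}.
\end{itemize}
\end{theorem}

\begin{proof}
Let $B\supset\overline\Omega$ be an open ball, and let $k=i\kappa$ with $\kappa>0$ small. Let $\Lambda$ and $\Lambda^+$ be the DtN maps of $-\nabla\cdot a\nabla+\kappa^2b$ inside and outside $B$, both taken with the sign that makes them positive. Their sum is an isomorphism from $H^{1/2}(\partial B)$ onto $H^{-1/2}(\partial B)$.

For smooth $\psi$, the trace $f$ of $\int_{\partial B}G(\cdot,y,i\kappa)\psi(y)\,ds(y)$ satisfies $(\Lambda+\Lambda^+)f=\psi$. So $G^s$ determines $(\Lambda+\Lambda^+)^{-1}$. As $\Lambda^+$ does not depend on the medium, Theorem \ref{T:Main} gives $\Lambda=\tilde\Lambda$. By analyticity in $k^2$, this equality extends to all $k^2$ outside the Dirichlet spectra.

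For (i) we argue as in \cite{Nachman}. Put $\mu=\sqrt a$ and $q=\Delta\mu/\mu$. The substitution $v=\mu u$ leads to the operator $-\Delta+q+\kappa^2b/a$, with the same DtN map. Using (A) for two values of $\kappa$, we get $q=\tilde q$ and $b/a=\tilde b/\tilde a$. Since $\mu$ is the only solution of $(-\Delta+q)\mu=0$ in $B$ with boundary value $1$, we conclude that $a=\tilde a$ and $b=\tilde b$.

For (ii), put $g=b\,a^{-1}$, define $\mu>0$ by $b\,dx=\mu^2dV_g$, and let $q=\Delta_g\mu/\mu$. The substitution $v=\mu u$ leads to $-\Delta_g+q-k^2$, again with the same DtN map. Let $\Psi$ be given by (B). As before, $\mu$ is determined by $g$, $q$ and its boundary value, so $\mu=\tilde\mu\circ\Psi$. Thus $\Psi$ carries $b\,dx$ to $\tilde b\,dx$ and $g$ to $\tilde g$, which is \eqref{E:Gauge}.
\end{proof}

The result has a geometric form. A smooth metric $g$ on $\R^3$ that is Euclidean outside $\Omega$ defines the medium $a=\sqrt{\det g}\,g^{-1}$, $b=\sqrt{\det g}$. The map $g\mapsto a$ is a bijection, with inverse $g=(\det a)\,a^{-1}$. We call $g$ generic if $a$ is.

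\begin{corollary}\label{C:Heat}
Let $g$ and $\tilde g$ be two such metrics, with $g$ generic. Suppose that their heat kernels satisfy $K_t(x,x)=\tilde K_t(x,x)$ for $x$ in a nonempty open subset of $\Omega^+$ and $t$ in a nonempty open interval. Then $(\overline B,g)$ and $(\overline B,\tilde g)$ are isometric by a map that fixes $\partial B$ pointwise.
\end{corollary}

\begin{proof}
By analyticity in $t$, the equality holds for all $t>0$. Since the metrics agree near $x$, the difference $K_t(x,y)-\tilde K_t(x,y)$ is bounded for $t>0$ and $y$ near $x$. Its Laplace transform at $\kappa^2$ is $(G^s-\tilde G^s)(x,y,i\kappa)$. Letting $y\to x$, we find that the echoes at $x$ agree for $k=i\kappa$ with $\kappa>0$ small, and hence for all $k$. So $\rho=\tilde\rho$ on the open set, and Theorem \ref{T:Coeff}(ii) applies.
\end{proof}

The media of Theorem \ref{T:Mirror} come from metrics, since $b_t=\det a_t$. Thus genericity cannot be dropped from Theorem \ref{T:Main}, Theorem \ref{T:Coeff}(ii) or Corollary \ref{C:Heat}.

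\section{Existence of generic media}\label{S:Generic}

It remains to show that Definition \ref{D:Generic} is satisfied by most coefficients. The main point is that the numbers $c_{\alpha\beta}$ obey no universal polynomial relation, even for smooth scalar $a$. Fix an open ball $D\subset\Omega$, and let $\mathcal A$ be the set of positive scalar coefficients with $a-1\in C_c^\infty(D)$.

\begin{lemma}\label{L:Open}
For every $L\geq1$, the image of $\mathcal A$ under the map $a\mapsto(c_{\alpha\beta})_{1\le|\alpha|\le L,\ |\beta|\le L}$ has nonempty interior in the space of real matrices of this size.
\end{lemma}

\begin{proof}
For $|x|<|y|$ we have $\Phi_0(x-y)=\sum_\beta P_\beta(x)Q_\beta(y)$, where $Q_\beta(y)$ is a nonzero multiple of $P_\beta(y)/|y|^{2|\beta|+1}$. By \eqref{E:fields}, $c_{\alpha\beta}$ differs from $-\la JQ_\beta,T_0JP_\alpha\ra$ by a constant independent of $a$. Let $v_\beta=Q_\beta-V_0T_0JQ_\beta$ be the static total field with incident field $Q_\beta$. Denote by a dot the derivative at $t=0$ along $a+t\eta$, where $\eta\in C_c^\infty(D)$. From $\dot T_0=(I+m_0A_0)^{-1}\dot m_0(I+A_0m_0)^{-1}$ we obtain
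\begin{equation}\label{E:dc}
\dot c_{\alpha\beta}=-\int_D\eta\,\nabla w_\alpha\cdot\nabla v_\beta .
\end{equation}

List the fields $w_\alpha$ with $1\le|\alpha|\le L$ and $v_\beta$ with $|\beta|\le L$ as $z_1,\dots,z_r$. For a real symmetric $r\times r$ matrix $\sigma$, put
\[
S_a\sigma=\sum_{i,j}\sigma_{ij}\nabla z_i\cdot\nabla z_j\in L^1(D).
\]
If $S_a$ is injective for some $a\in\mathcal A$, then the differential \eqref{E:dc} is onto. The lemma then follows from the inverse function theorem on a finite-dimensional family of coefficients. So we choose $a\in\mathcal A$ for which $S_a$ has maximal rank, suppose that $S_a\sigma=0$, and prove that $\sigma=0$.

For every $\eta$, the derivative $\dot S\sigma$ lies in the range $Y$ of $S_a$. To see this, let $S_a\sigma_1,\dots,S_a\sigma_p$ be a basis of $Y$. If $\dot S\sigma\notin Y$, the functions $S_{a+t\eta}\sigma_l$ and $t^{-1}S_{a+t\eta}\sigma$ would be independent for small $t\neq0$. This contradicts maximality.

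The support of $a-1$ lies in a closed ball $D_0\subset D$. Choose an open ball $D'\subset D\setminus D_0$. The $z_i$ are harmonic in $D'$, so the elements of $Y$ are real-analytic there. Let $\Gamma$ be the Green's function of $-\nabla\cdot a\nabla$ in $\R^3$. The difference $\Gamma(x,y)-\Phi_0(x-y)$ is harmonic in both variables on $D'\times D'$, and
\[
\dot z_i(x)=-\int\eta(y)\,\nabla z_i(y)\cdot\nabla_y\Gamma(x,y)\,dy .
\]
Put $U(x,y)=\sum\sigma_{ij}z_i(x)z_j(y)$. For $\eta\in C_c^\infty(D')$ and $x\in D'\setminus\operatorname{supp}\eta$, both $\dot z_i$ and $z_j$ are harmonic near $x$. Hence
\[
\dot S\sigma(x)=\Delta\sum_{i,j}\sigma_{ij}\dot z_iz_j
=-\int\eta(y)\,\Delta_x\big[\nabla_y\Gamma(x,y)\cdot\nabla_yU(x,y)\big]\,dy .
\]
Let $\eta$ tend to the point mass at $y\in D'$. Since $Y$ is finite-dimensional, $\Delta_x[\nabla_y\Gamma\cdot\nabla_yU]$ agrees with an element of $Y$ on a small ball away from $y$. By analyticity it does so on $D'\setminus\{y\}$. In particular, it extends analytically across $x=y$.

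Fix $y$, write $h=x-y$, and define
\[
f(h)=(\nabla_yU)(y+h,y),\qquad\psi(h)=h\cdot f(h).
\]
The vector field $f$ is harmonic, so $\Delta\psi=2\nabla\cdot f$ is harmonic. Moreover, $\Delta\psi(0)=2(S_a\sigma)(y)=0$. The singular part of $\nabla_y\Gamma$ is $h/(4\pi|h|^3)$. Therefore
\[
\Delta\big(|h|^{-3}\psi\big)=|h|^{-5}\big(|h|^2\Delta\psi-6\,h\cdot\nabla\psi+6\psi\big)
\]
extends analytically across $h=0$. The expression in parentheses on the right must then vanish. Otherwise, the terms of lowest degree would exhibit $|h|^5$ as a quotient of polynomials. For the homogeneous parts of $\psi$, this means that
\begin{equation}\label{E:psi}
|h|^2\Delta\psi^{(n)}=6(n-1)\psi^{(n)} .
\end{equation}
For $n\geq2$ the polynomial $\Delta\psi^{(n)}$ is harmonic of degree $n-2$. Applying $\Delta$ to \eqref{E:psi} gives $(4n-2)\Delta\psi^{(n)}=6(n-1)\Delta\psi^{(n)}$. Thus $\Delta\psi^{(n)}=0$ for $n\geq3$, and we already know this for $n=2$. By \eqref{E:psi}, $\psi^{(n)}=0$ for all $n\geq2$, so that $\psi(h)=h\cdot f(0)$.

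Let $\phi(y)=U(y,y)$. By the symmetry of $U$, $f(0)=\frac12\nabla\phi(y)$. We have therefore shown that
\[
(x-y)\cdot\nabla_y\big[U(x,y)-\tfrac12\phi(y)\big]=0\qquad\text{for all }x,y\in D'.
\]
For fixed $x$, the bracket is constant along segments issuing from $x$. Hence $U(x,y)=\frac12\phi(x)+\frac12\phi(y)$, and so
\begin{equation}\label{E:last}
\sum_{i,j}\sigma_{ij}\nabla z_i(x)\otimes\nabla z_j(y)=0\qquad\text{on }D'\times D'.
\end{equation}

Finally, the gradients $\nabla z_i$ are linearly independent on $D'$. Indeed, a combination of the $z_i$ that is constant on $D'$ is constant on the connected set $\R^3\setminus(D_0\cup\{0\})$, where it is harmonic. It has no singularity at $0$, so the coefficients of the $v_\beta$ vanish. It does not grow at infinity, so the coefficients of the $w_\alpha$ vanish too. Now \eqref{E:last} gives $\sigma=0$.
\end{proof}

\begin{theorem}[Genericity]\label{T:Generic}
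Let $\mathcal X$ be a real Banach or Fr\'echet space of symmetric matrix fields vanishing outside $\Omega$. Assume that $\mathcal X$ is continuously embedded in $L^\infty$ and contains $\eta I$ for every real $\eta\in C_c^\infty(\Omega)$. Let $\mathcal U$ be the open convex set of uniformly positive coefficients in $I+\mathcal X$. Then the generic coefficients form a dense $G_\delta$ subset of $\mathcal U$. Moreover, on a segment joining a generic coefficient to any element of $\mathcal U$, all but countably many coefficients are generic.
\end{theorem}

\begin{proof}
Let $\Pi$ be a nonzero polynomial with rational coefficients in finitely many of the variables $c_{\alpha\beta}$, $\alpha\neq0$. The operator $I+A_0m_0$ depends affinely on $a$ and is invertible for every $a\in\mathcal U$. Hence $a\mapsto\Pi(c(a))$ is continuous on $\mathcal U$ and real-analytic along segments.

By Lemma \ref{L:Open}, this function is nonzero at some $a_\Pi\in\mathcal U$. If it vanished near a point of $\mathcal U$, it would vanish on the whole segment from that point to $a_\Pi$. Its zero set is therefore closed and nowhere dense. There are countably many $\Pi$, so Baire's theorem gives the first assertion. On a segment with a generic endpoint, each $\Pi(c(a))$ has finitely many zeros. This gives the second.
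\end{proof}

For example, $\mathcal X$ may consist of scalar fields or of matrix fields, of class $L^\infty$, $C^2$ or $C^\infty$. These choices cover the settings of Theorems \ref{T:Main} and \ref{T:Coeff} and of Corollary \ref{C:Heat}.

\subsection{Future work}

The reflection used in Theorem \ref{T:Mirror} leaves an axisymmetric isotropic medium unchanged. It is therefore possible that Theorem \ref{T:Coeff}(i) holds without genericity. A proof would have to use isotropy in the induction of Lemma \ref{L:Induction}, which ours does not.

Measurements on a sphere also call for a different idea. The count in Lemma \ref{L:Count} needs the relation \eqref{E:Quad} to hold in three variables. Finally, the argument gives no stability estimate, and it would be useful to replace Definition \ref{D:Generic} by a condition that can be checked for a given medium.

\end{document}
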